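# Tropical unirationality: counterexamples, a criterion, and the Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draisma and Frenk asked whether every unirational subvariety of a torus has a rational parametrisation whose tropicalisation is surjective. The answer is no. We identify an obstruction and prove a converse over any algebraically closed real-valued field. We show that countably many parametrisations always suffice. In residue characteristic zero, the Grassmannian Gr(r,n) is tropically unirational if and only if (r−2)(n−r−2) ≤ 4.

## 1. Introduction

Let $K$ be an algebraically closed field with a possibly trivial valuation $v:K^*\to\mathbb R$, value group $\Lambda$ and residue field $k$. Let $X$ be a closed irreducible subvariety of dimension $d$ of the torus $T^n$, with coordinates $x=(x_1,\dots,x_n)$. Tropicalising a rational map $\varphi:T^p\dashrightarrow X$ term by term gives a piecewise linear map $\operatorname{Trop}\varphi:\mathbb R^p\to\operatorname{Trop}X$. Draisma and Frenk [DF] call $X$ *tropically unirational* if this map is surjective for some dominant $\varphi$. Their central question is whether every unirational $X$ has this property.

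**Previous results.** The property was known for linear spaces (Yu–Yuster [YY]) and their images under monomial maps. These images include rational curves (Speyer), $\mathrm{Gr}(2,n)$, matrices of rank two and $A$-discriminants; see [DF]. The cuspidal cubic parametrisations in [RSS] put $\mathrm{Gr}(3,6)$ and $\mathrm{Gr}(3,7)$ in the same class.

Draisma and Frenk also treated varieties with enough birational monomial projections, such as singular square matrices. For general unirational $X$ in characteristic zero, they covered some open piece of each maximal cell of $\operatorname{Trop}X$. To my knowledge the question has remained open.

**Theorem A.** *For every $K$ and every $d\ge2$ there is a rational variety of dimension $d$ that is not tropically unirational. If $\operatorname{char}K\ne3$, the surface $z=1+x^3+y^3$ is an example.*

The obstruction comes from degenerations of $X$. Let $\Gamma$ range over the nonzero divisible ordered abelian groups containing $\Lambda$. The inequalities defining $\operatorname{Trop}X$ also define a set $\operatorname{Trop}(X)(\Gamma)\subseteq\Gamma^n$.

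- A point $\xi$ of this set is *generic* if its coordinates span a $d$-dimensional $\mathbb Q$-subspace of $\Gamma/\Lambda$. Infinitesimal flags $w_0+\epsilon w_1+\dots+\epsilon^dw_d$ are typical examples.
- A *lift* of $\xi$ is a valuation $\nu:K(X)^*\to\Gamma$ extending $v$ with $\nu(x)=\xi$.
- The *strata* of $\nu$ are the residue fields of its coarsenings, including $K(X)$ itself. Each is a function field over $K$ or over $k$.

**Theorem B.**

(a) *If $X$ is tropically unirational, every generic point has a lift whose strata are all unirational.*

(b) *If every generic point has a lift whose strata are all retract rational (for instance, rational), then $X$ is tropically unirational.*

By the theorems of Lüroth and Castelnuovo, this is an exact criterion for all surfaces when $\operatorname{char}k=0$. It is also exact for rational threefolds when, in addition, $v$ is trivial. I do not know whether the condition in (a) suffices in general. Corollary 5.4 gives a version in terms of compactifications.

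**Theorem C.** *Let $X$ be unirational and put $p=\max(d,2)$.*

(a) *There are dominant maps $\varphi_j:T^p\dashrightarrow X$, $j\in\mathbb N$, whose tropical images increase and have union $\operatorname{Trop}X$.*

(b) *If $X$ is tropically unirational, one map from $T^p$ suffices. For $d\ge2$ this map is generically finite.*

Let $G(r,n)$ be the part of the affine cone over the Grassmannian on which no Plücker coordinate vanishes.

**Theorem D.** *Suppose $\operatorname{char}k=0$ and $1\le r<n$. The following are equivalent.*

1. *$(r-2)(n-r-2)\le4$.*
2. *$G(r,n)$ is tropically unirational.*
3. *For every $N$, the variety in $T^{nN}$ of $n\times N$ matrices of rank at most $r$ is tropically unirational.*

Condition 1 says that the tree $T_{2,r,n-r}$ is a finite or affine Dynkin diagram. The main cases are $G(3,9)$ and $G(4,8)$. For these we place the points of a configuration on a varying elliptic curve, using the classical link between such configurations and root lattices (compare [L, RSS]).

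## 2. Preliminaries

We write $\nu F$ for the value group of a valued field $(F,\nu)$.

**Transfer.** The set $\operatorname{Trop}X$ is a finite union of $d$-dimensional $\Lambda$-rational polyhedra [MS]. All groups $\Gamma$ are elementarily equivalent over $\Lambda$. Hence surjectivity of $\operatorname{Trop}\varphi$ over $\mathbb R$ implies surjectivity over every $\Gamma$.

Likewise, all nontrivially valued algebraically closed extensions $(C,\nu)$ of $K$ are elementarily equivalent over $K$ [R]. The fundamental theorem of tropical geometry therefore gives
$$\nu(X(C))=\operatorname{Trop}(X)(\nu C).$$
Every $\Gamma$ occurs as some $\nu C$. A point of $X(C)$ with generic value has transcendence degree $d$ over $K$, so every generic point has a lift.

We also use two standard facts. Over such a $C$ with real values, the nonempty fibres of $X(C)\to\operatorname{Trop}X$ are Zariski dense [P]. Tropical unirationality passes to closures of images under monomial maps [DF].

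**Gauss fields.** A *Gauss field* with weights $\gamma=(\gamma_1,\dots,\gamma_p)$ is $K(t_1,\dots,t_p)$ with the valuation
$$\mu_\gamma\Big(\sum c_at^a\Big)=\min_a\,\big(v(c_a)+a\cdot\gamma\big).$$
Thus $(\operatorname{Trop}\varphi)(\gamma)=\mu_\gamma(\varphi)$. The residue field is purely transcendental over $k$. It is generated by the residues of suitably scaled monomials $t^a$, where $a$ runs through a basis of $\{a:a\cdot\gamma\in\Lambda\}$.

Since $\Lambda$ is archimedean, a coarsening of $\mu_\gamma$ is a Gauss valuation over $v$ or over the trivial valuation. So all strata of a Gauss field are rational.

**Full valuations.** An extension $\nu$ of $v$ to a function field $F/K$ is *full* if $\nu F/\Lambda$ has rational rank $\operatorname{trdeg}(F/K)$. Lifts of generic points are full. We use the following consequence of the generalised stability theorem, due to Knaf and Kuhlmann [Ku, Theorem 1.3].

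**(S)** *Let $(F,w)$ be a valued function field over an algebraically closed field $K$, with equality in Abhyankar's inequality. Then $wF/wK$ is free of finite rank and the residue extension is finitely generated. If the values of a tuple $s$ form a basis of $wF/wK$, and a tuple $y$ lifts a separating transcendence basis of the residue extension, then the extension of henselisations $F^h/K(s,y)^h$ is unramified.*

**Retract rationality.** A function field $F/K$ is *retract rational* [Sa] if it has a model $V$ with morphisms $V\xrightarrow{\iota}U\xrightarrow{\rho}V$, where $U\subseteq\mathbb A^m$ is open and $\rho\iota=\mathrm{id}$. We may shrink $V$ at will. Stably rational fields are retract rational.

## 3. The obstruction

**Proof of Theorem B(a).** Let $\varphi$ be dominant and tropically surjective, and let $\xi$ be generic. By transfer, $\xi=\mu_\gamma(\varphi)$ for some $\gamma\in\Gamma^p$. The restriction of $\mu_\gamma$ to $K(X)$ is a lift of $\xi$. Each of its strata embeds in a stratum of $\mu_\gamma$, and so is unirational. ∎

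For $I\subseteq\{1,\dots,n\}$, let $X_I$ be the part of the closure $\overline X\subseteq\mathbb A^n$ on which exactly the coordinates in $I$ vanish.

**Proposition 3.1.** *If $X$ is tropically unirational, every nonempty $X_I$ has a unirational component of dimension $\dim X_I$.*

*Proof.* Let $Z$ be a component of dimension $e=\dim X_I$. Choose a valuation of $K(X)$, trivial on $K$, centred at the generic point of $Z$. On its residue field choose an extension of $v$ for which $e$ of the coordinates $x_j$, $j\notin I$, have rationally independent values modulo $\Lambda$. Let $\nu$ be the composite valuation and put $\xi=\nu(x)$.

By transfer, $\xi=\mu_\gamma(\varphi)$ for some $\gamma$. Let $\Delta$ be the convex subgroup generated by $\Lambda$ and the $\xi_j$ with $j\notin I$. Then $\xi_i>\Delta$ for $i\in I$.

Reduce $\varphi$ at the coarsening of $\mu_\gamma$ by $\Delta$. This gives a point of $X_I$ over a purely transcendental extension of $K$. For the induced valuation, $e$ of its coordinates have independent values modulo $\Lambda$, so they are algebraically independent. The point is therefore the generic point of an $e$-dimensional component, and that component is unirational. ∎

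**Proof of Theorem A.** Let $f(x,y)$ be a polynomial defining an irreducible curve of positive geometric genus in $T^2$. The surface $z=f(x,y)$ is rational, and its locus $X_{\{z\}}$ is this curve. Apply Proposition 3.1. For $d>2$, take the product with $T^{d-2}$. ∎

## 4. Gluing parametrisations

Fix a rational map $\rho=(P_1/Q_1,\dots,P_n/Q_n):\mathbb A^m\dashrightarrow X$, with polynomials $P_i,Q_i$. Call $\alpha\in K(t_1,\dots,t_q)^m$ *admissible* if no $P_i(\alpha)$ or $Q_i(\alpha)$ is zero. Let $I(\alpha)$ be the image of $\operatorname{Trop}(\rho\circ\alpha)$. It is a finite union of closed $\Lambda$-rational polyhedra.

The next lemma sharpens the Combination Lemma of [DF] by bounding the number of variables.

**Lemma 4.1.** *Any finite union of sets $I(\alpha_j)$ lies in $I(\alpha)$ for an admissible $\alpha$ in $p=\max(d,2)$ variables.*

*Proof.* **Step 1: reduce each $\alpha_j$ to $p$ variables.** Cut the domain of $\operatorname{Trop}(\rho\circ\alpha_j)$ into pointed $\Lambda$-rational polyhedra on which the map is affine. In such a polyhedron every nonempty fibre has a vertex. That vertex lies on a face on which the map is injective. So the faces of dimension at most $d$ already cover $I(\alpha_j)$.

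Each such face lies in the image of a map $\tau\mapsto b+B\tau$ on $\mathbb R^p$, with $b\in\Lambda^q$ and $B$ integral. Substitute $t=c\,s^B$, where $v(c)=b$. As $k$ is infinite, we can choose $c$ so that no leading terms cancel in the finitely many polynomials involved. The substitution then commutes with their tropicalisation. So we may assume that every $\alpha_j$ has $p$ variables.

**Step 2: separate the domains.** Choose $\epsilon>0$ in $\Lambda$, or put $\epsilon=0$ if $\Lambda=0$. Define
$$R_j=\{\tau\in\mathbb R^p:\ \tau_1\ge\epsilon,\ \ |\tau_2-j\tau_1|\le\tau_1/4,\ \ |\tau_l|\le\tau_1\text{ for }l\ge3\}.$$
Each $R_j$ contains a $\Lambda$-translate of a full-dimensional rational simplicial cone. The tropicalisation of a suitable dominant monomial substitution maps this translate onto any prescribed orthant. Take one copy of each tuple for each orthant, substitute, and renumber. It now suffices to cover the sets $\operatorname{Trop}(\rho\circ\alpha_j)(R_j)$.

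**Step 3: interpolate.** Put
$$w_j=t_1^{j^2}t_2^{-2j},\qquad \alpha=\frac{\sum_jw_j^N\alpha_j}{\sum_jw_j^N}.$$
Let $0\ne\tau\in R_j$ and $\theta=\tau_2/\tau_1$. For $i\neq j$,
$$\mu_\tau(w_i/w_j)=\tau_1\big((i-\theta)^2-(j-\theta)^2\big)\ge\tau_1/2.$$
Every fixed nonzero rational function has value $O(\tau_1)$, uniformly on $R_j$. Hence, if $P$ is one of the $P_i,Q_i$,
$$\mu_\tau\big(P(\alpha)-P(\alpha_j)\big)\ge(N/2-c_0)\tau_1,$$
with $c_0$ independent of $N$ and $\tau$. For large $N$ this exceeds $\mu_\tau(P(\alpha_j))$. Then $\alpha$ is admissible, and $\operatorname{Trop}(\rho\circ\alpha)=\operatorname{Trop}(\rho\circ\alpha_j)$ on each $R_j$. ∎

**Proof of Theorem C.** A map to $X$ with $d$-dimensional tropical image is dominant. Part (b) is therefore Lemma 4.1, with $\rho$ tropically surjective and $\alpha_1$ the identity.

For (a), fix a dominant $\rho$. Tropicalisation is invariant under valued field extension, so we may assume $K$ is countable.

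Let $\xi\in\operatorname{Trop}X$. Choose a nontrivially valued Gauss field $L_0$, with real weights independent modulo $\Lambda$, such that $\xi$ has coordinates in the divisible hull of its value group. By density of fibres there is $a\in\overline{L_0}{}^m$ with all $P_i(a)Q_i(a)\ne0$ such that $\rho(a)$ has value $\xi$.

The valuation on $F=L_0(a)$ is full and of rank one, with residue field $k$. By (S), $F$ lies in the henselisation of a Gauss field $K(s)$, hence in its completion. Any $\alpha\in K(s)^m$ close enough to $a$ is admissible and has $\xi\in I(\alpha)$.

There are only countably many admissible tuples. Enumerate them and apply Lemma 4.1 successively. This gives increasing images with union $\operatorname{Trop}X$. They are eventually $d$-dimensional, so all but finitely many of the maps are dominant. ∎

## 5. The converse

Call a valued extension $(F,\nu)$ of $K$ *reachable* if, for every finite $\Sigma\subset F^*$, there are a Gauss field $(L,\mu)$ and a $K$-algebra homomorphism $\phi:K[\Sigma]\to L$ with
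$$\mu(\phi f)=\nu(f)\qquad(f\in\Sigma).$$
The weights may lie in any ordered group containing $\nu F$. Once $\phi$ is fixed, these conditions form a finite union of systems of linear inequalities in the weights. By Fourier–Motzkin elimination, the weights can then be taken in $\nu F\otimes\mathbb Q$. Subfields of reachable fields are reachable.

**Lemma 5.1.**

(i) *If $F$ is reachable and $\nu(t)$ is rationally independent of $\nu F$, then $F(t)$ is reachable.*

(ii) *Let $F$ and $L$ be subextensions of a valued extension of $K$, with $F$ contained in the closure of $L$. If $F$ is retract rational and $L$ is reachable, then $F$ is reachable.*

*Proof.* (i) Write the given elements as quotients of polynomials in $t$. Apply reachability to their nonzero coefficients, and send $t$ to a new variable of weight $\nu(t)$.

(ii) Choose a retraction $V\xrightarrow{\iota}U\xrightarrow{\rho}V$ such that the elements of $\Sigma$ are units on $V$. Let $a\in U(F)$ be the image of the generic point. For $b\in L^m$ close to $a$, we have $b\in U$ and $\nu(f(\rho(b)))=\nu(f)$ for all $f\in\Sigma$. Evaluation at $\rho(b)$ is a homomorphism $K[\Sigma]\to L$. Apply reachability of $L$ to the image of $\Sigma$. ∎

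**Proposition 5.2.** *A function field with a full valuation whose strata are all retract rational is reachable.*

*Proof.* We induct on the finite rank of $\nu F$, over all base fields. In rank zero, $F=K$.

Otherwise let $\Delta$ be the largest proper convex subgroup of $\nu F\otimes\mathbb Q$, and let $\nu_1$ be the corresponding rank-one coarsening. Let $F_1/K_1$ be its residue extension, with induced valuation $\bar\nu$. The valued field $K_1$ is either $(K,v)$ or trivially valued $k$. Writing rr for rational rank, Abhyankar's inequality gives
$$\operatorname{trdeg}F/K\ \ge\ \operatorname{rr}(\nu_1F/\nu_1K)+\operatorname{trdeg}F_1/K_1\ \ge\ \operatorname{rr}(\nu_1F/\nu_1K)+\operatorname{rr}(\bar\nu F_1/\bar\nu K_1).$$
The two ends agree because $\nu$ is full. So (S) applies to $\nu_1$, and $\bar\nu$ is full. The strata of $\bar\nu$ are strata of $\nu$, so $F_1$ is reachable over $K_1$ by induction.

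Choose $s,y$ as in (S). Write each $f\in\Sigma$ as
$$f=c\,s^a g,\qquad c\in K^*,\quad\nu_1(g)=0.$$
Apply reachability of $F_1$ to a set containing the residues $\bar g$, generators of $F_1$, and a transcendence basis with independent values modulo $\bar\nu K_1$. The resulting homomorphism preserves transcendence degree, so it is injective. We obtain an embedding $\bar\phi:F_1\to K_1(u)$ into a Gauss field with weights $\gamma_i\in\Delta$. It preserves the values of the $\bar g$.

Let $L=K(S,U)$ be the Gauss field with $\mu(S_j)=\nu(s_j)$ and $\mu(U_i)=\gamma_i$. Its coarsening $\mu_1$ by $\Delta$ has rank one, and its residue field is the Gauss field $K_1(u)$.

Send $s$ to $S$, and send $y$ to lifts of $\bar\phi(\bar y)$. In both fields the first tuple has independent values and the second has algebraically independent residues. So this embeds $(K(s,y),\nu_1)$ in $(L,\mu_1)$. The completion $\widehat L$ is henselian for $\mu_1$, and $F^h/K(s,y)^h$ is unramified. The embedding therefore extends to $\phi:F\to\widehat L$, inducing $\bar\phi$ on residue fields.

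The valuations $\mu$ and $\mu_1$ define the same topology, so $\mu$ extends to $\widehat L$. For $f\in\Sigma$,
$$\mu(\phi f)=v(c)+a\cdot\nu(s)+\bar\nu(\bar g)=\nu(f).$$
By Lemma 5.1(ii), $(F,\mu\circ\phi)$ is reachable. Applying this to $\Sigma$ finishes the proof. ∎

**Proposition 5.3.** *If $X$ is retract rational and every generic point has a reachable lift, then $X$ is tropically unirational.*

*Proof.* Choose a retraction $V\xrightarrow{\iota}U\xrightarrow{\rho}V$ with $V\subseteq X$ open, and let $a\in U(K(X))$ be the image of the generic point of $V$. Write $\rho_i=P_i/Q_i$ with $P_i(a)Q_i(a)\ne0$.

Given a generic $\xi$, apply reachability to the nonzero coordinates of $a$ and to the $P_i(a),Q_i(a)$. This gives an admissible $\alpha$ with $\xi\in I(\alpha)(\Gamma)$. Every nongeneric point lies in a $\Lambda$-rational affine subspace of dimension less than $d$.

So the sets $I(\alpha)$ and these subspaces cover $\operatorname{Trop}(X)(\Gamma)$ for every $\Gamma$. By the compactness theorem of first-order logic, finitely many of them cover $\operatorname{Trop}X$. The $I(\alpha)$ are closed and $\operatorname{Trop}X$ is pure of dimension $d$, so the subspaces can be dropped. Now apply Lemma 4.1. ∎

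Propositions 5.2 and 5.3 prove **Theorem B(b)**.

For a geometric version, in the spirit of [HKT], let $v$ be trivial. Let $Y$ be a smooth compactification of an open subset of $X$ with simple normal crossing boundary. Its *boundary strata* are the components of intersections of boundary divisors. A *corner* is a point $y$ where $d$ boundary divisors $D_1,\dots,D_d$ meet. Let $\sigma_y$ be the cone spanned by the vectors $\operatorname{ord}_{D_i}(x)$.

**Corollary 5.4.** *If $Y$ and all boundary strata are retract rational, then $X$ is tropically unirational. Conversely, suppose $X$ is tropically unirational, $\dim\sigma_y=d$, and $\dim(\sigma_y\cap\sigma_{y'})<d$ for all other corners $y'$. Then every boundary stratum through $y$ is unirational.*

*Proof.* Let $\nu$ lift a generic $\xi$, and let $t_i$ be local equations of the boundary divisors through its centre. Then $\xi=\sum\nu(t_i)\operatorname{ord}_{D_i}(x)$. Genericity forces the centre to be a corner and the $\nu(t_i)$ to be rationally independent. So $\nu$ is monomial in the $t_i$.

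Each coarsening is also monomial. Its residue field is purely transcendental over the function field of the locus cut out by the $t_i$ of positive weight. Theorem B(b) gives the first claim.

For the second, choose weights $\nu(t_1)\gg\dots\gg\nu(t_d)>0$ at $y$, in any order. The resulting $\xi$ is generic and has only one lift. Apply Theorem B(a). ∎

## 6. Universal elliptic arrangements

In §§6–7, $v$ is trivial and $\operatorname{char}K=0$.

**Lemma 6.1.** *Let $t_1,\dots,t_e$ be nonzero elements of a valued extension of $K$. Suppose the values of the monomials $t^a$ and of the nonzero binomials $1-ct^a$, with $a\in\mathbb Z^e$ and $c\in K^*$, have rational rank $e$. Then $K(t)$ is a Gauss field in suitable generators.*

*Proof.* By Abhyankar's inequality, the $t_i$ are algebraically independent and the residue field is $K$. The lattice $Z=\{a:\nu(t^a)=0\}$ is saturated. Rescale the $t_i$ so that $t^a$ has residue $1$ for all $a\in Z$.

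On $Z$, the function $w(a)=\nu(1-t^a)$ satisfies $w(a+b)\ge\min(w(a),w(b))$, and $w(ja)=w(a)$ for $j\ne0$. So the sets $\{w\ge\gamma\}$ form a finite chain of saturated sublattices. After a monomial change of variables, $t_1,\dots,t_b$ correspond to a basis of $Z$ adapted to this chain.

All the given values then lie in the group generated by the values of
$$1-t_1,\ \dots,\ 1-t_b,\ t_{b+1},\ \dots,\ t_e.$$
These $e$ values are therefore independent, and the valuation is Gauss in these generators. ∎

Let $B=\{(g_2,g_3):D=g_2^3-27g_3^2\ne0\}$ be the moduli scheme of pairs $(E,\omega)$, with $E$ an elliptic curve and $\omega$ a nonzero invariant differential. Let $\mathcal E\to B$ be the universal curve. Fix a lattice $Q$ and a finite set $\Phi\subset Q\setminus0$. The variety $\mathcal H=\operatorname{Hom}(Q,\mathcal E)$ parametrises triples $(E,\omega,z)$ with $z:Q\to E$ a homomorphism.

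A *layer* is a connected component $W$ of $\{z|_\Psi=0\}$ for some $\Psi\subseteq\Phi$. If $Q/\mathbb Z\Psi\cong A_0\oplus\mathbb Z^m$ with $A_0$ finite, then
$$W=B'\times_B\mathcal E^m.$$
Here $\mathcal E^m$ is the fibre power over $B$, and $B'\to B$ is a connected finite étale cover parametrising embeddings into $E$ of a quotient $A$ of $A_0$. We call $(A,m)$ the *type* of $W$. It determines $W$ up to isomorphism, and $A$ has at most two generators. The layer is smooth of dimension $m+2$ and proper over $B$.

Let $W^\circ$ be the complement in $W$ of the loci $z(\alpha)=0$, $\alpha\in\Phi$, that do not contain $W$. Rescaling $\omega$ defines an action of $\mathbb G_m$ on $W^\circ$. Every unit on $W^\circ$ is homogeneous for this action, by Rosenlicht's lemma.

**Proposition 6.2.** *Suppose all layers are retract rational. Let $\nu$ be a valuation of $K(W)/K$ for which the values of the units on $W^\circ$ have rational rank $\dim W$. Then $\nu$ is reachable.*

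*Proof.* We induct on $\dim W$.

**Normalisation.** Write $K(W)=F_0(t)$, where $F_0$ is the field of $\mathbb G_m$-invariants and $t$ is homogeneous. By hypothesis, the values of the invariant units have rational rank $\dim W-1\geq1$, and $\nu(t)$ is independent of $\nu F_0$. By Lemma 5.1(i), reachability depends only on $\nu|_{F_0}$.

We may therefore replace $\nu(t)$ by a positive element that is infinitesimal relative to $\nu F_0$. The hypothesis persists because $D$ is a unit of nonzero weight. Now the rank-one coarsening $\nu_1$ is nonzero on some invariant unit.

Extend $\nu$ to an algebraic closure of $K(W)$ and let $C$ be its completion. Let $w=(E,\omega,z)\in W(C)$ be the generic point. By Lemma 5.1(ii), it suffices to find a reachable $L\subset C$ whose closure contains $K(W)$.

**Case 1: $\nu_1(j(E))<0$.** By Tate uniformisation [Si, Ch. V],
$$(E,\omega)\cong(C^*/q^{\mathbb Z},\ \lambda\,du/u).$$
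Let $\pi=q^{1/N}$ with $N$ sufficiently divisible, so that the level structure is defined over $K((\pi))\subset C$. Represent the $m$ free points by $u_1,\dots,u_m\in C^*$. Tate's series show that $K(W)$ lies in the closure of
$$L=K(\lambda,\pi,u_1,\dots,u_m).$$

Let $f$ be a unit on $W^\circ$, and restrict it to the fibre $E^m$ over $K((\pi))$, with differential $du/u$. Its divisor is supported on torsion translates of kernels of primitive homomorphisms $u\mapsto u^b$. Each such translate pulls back to the divisor of a function $\theta(\zeta\pi^au^b)$, where $\zeta$ is a root of unity and
$$\theta(u)=\prod_{i\ge0}(1-q^iu)\prod_{i\ge1}(1-q^iu^{-1}).$$
An invertible analytic function on a split torus is a constant times a monomial. Using homogeneity, we get
$$f(w)=\lambda^e\,c\,u^{b_0}\prod_i\theta(\zeta_i\pi^{a_i}u^{b_i})^{e_i},\qquad c\in K((\pi))^*.$$
The tails of the theta products have value zero, and $\nu(c)\in\mathbb Z\nu(\pi)$. So $\nu(f)$ is an integer combination of values of monomials and binomials in the $m+2$ generators of $L$. By Lemma 6.1, $L$ is a Gauss field.

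**Case 2: $\nu_1(j(E))\ge0$.** Let $O\subset C$ be the valuation ring of $\nu_1$. Rescale $\omega$ so that $D=1$. By properness, the rescaled point $\tilde w$ lies in $W(O)$. Its reduction lies in $W'^\circ$ for a layer $W'\subseteq W$. Since $\nu_1$ is nonzero on an invariant unit, $W'$ has codimension $c\ge1$.

Let $M\subset M'$ be generated by the elements of $\Phi$ vanishing on $W$ and on $W'$, respectively. Choose $b_1,\dots,b_c\in\operatorname{Hom}(Q/M,\mathbb Z)$ restricting to a basis of $\operatorname{Hom}(M'/M,\mathbb Q)$. The formula
$$z=z'+\sum_ib_i\exp_\omega(s_i)\tag{1}$$
identifies the formal neighbourhood of $W'$ in $W$ with $W'\times\operatorname{Spf}K[[s_1,\dots,s_c]]$. This identification is equivariant when the $s_i$ scale like $\omega$.

Along $W'^\circ$, the complement of $W^\circ$ becomes a union of hyperplanes $\ell(s)=0$ with constant coefficients. A unit $f$ on $W^\circ$ therefore expands as
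$$f=g\prod_\ell\ell(s)^{e_\ell}\,(1+h).$$
Here $g$ is a unit on $W'^\circ$, and $h\in\mathcal O(W'^\circ)[[s]]$ has weight zero and no constant term.

The point $\tilde w$ lies in this formal neighbourhood, and $\nu_1(h)>0$ there. Scaling back gives $w'=(E,\omega,z')\in W'^\circ(C)$ and $s\in C^c$ satisfying (1), with
$$\nu(f)=\nu(g(w'))+\sum_\ell e_\ell\,\nu(\ell(s)).\tag{2}$$
By (1), the closure of $L=K(w',s)$ contains $K(W)$.

The values $\nu(g(w'))$ have rational rank at most $\dim W'$. The nonzero $K$-linear combinations of the $s_i$ take at most $c$ distinct values. By (2) and the hypothesis, both bounds are attained and the two contributions are independent.

Thus $w'$ is the generic point of $W'$, and $K(w')$ is reachable by induction. Moreover, $L$ is generated over $K(w')$ by $c$ linear forms in $s$ with independent values modulo $\nu K(w')$. By Lemma 5.1(i), $L$ is reachable. ∎

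## 7. The Grassmannians G(3,9) and G(4,8)

Let $(r,n)$ be $(3,9)$ or $(4,8)$. Put
$$Q=\{a\in\mathbb Z^n:\ r\mid\textstyle\sum a_i\},\qquad\deg a=\frac1r\sum a_i,\qquad(a,b)=a\cdot b-(r-2)\deg a\deg b.$$
This is the affine root lattice $\tilde E_8$ or $\tilde E_7$, respectively. Its radical is spanned by $\delta=(1,\dots,1)$, of degree $3$ or $2$. With $e_I=\sum_{i\in I}e_i$, take the set of roots
$$\Phi=\{e_i-e_j:i<j\}\cup\{e_I:|I|=r\}.$$

Up to rescaling $\omega$, a point of $\mathcal H$ is the same as an elliptic normal curve $C\subset\mathbb P^{r-1}$ with points $p_1,\dots,p_n$, modulo projective equivalence. The correspondence is
$$E=\operatorname{Pic}^0C,\qquad z(a)=\mathcal O_C\big(\textstyle\sum a_ip_i\big)\otimes\mathcal O_C(-\deg a).$$
The set $\mathcal H^\circ$ is the locus where the $p_i$ are in linear general position. We will show that all layers are retract rational.

**Lemma 7.1.** *Layers of the following types are retract rational.*

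| $A$ | $m$ at most |
|---|---|
| $0$ | 9 |
| $\mathbb Z/2$ | 5 |
| $\mathbb Z/3,\ (\mathbb Z/2)^2$ | 3 |
| $\mathbb Z/4$ | 2 |
| $\mathbb Z/5,\ \mathbb Z/6,\ \mathbb Z/2\times\mathbb Z/4,\ (\mathbb Z/3)^2$ | 1 |
| any other of order at most $12$ and not $11$ | 0 |

*Proof.* A layer is birational to $\mathbb A^1\times\mathcal M(A,m)$, where $\mathcal M(A,m)$ is its quotient by $\mathbb G_m$, of dimension $m+1$. For $m=0$, all these quotients are classical modular curves of genus zero.

For $m\ge1$, the sections $z_{m+1}=jz_1$, $j\in\mathbb Z$, of $\mathcal E^{m+1}\to\mathcal E^m$ have dense union. So one of them meets the open set on which a given retraction exists. Retract rationality therefore descends from $(A,m+1)$ to $(A,m)$, and it remains to treat the largest $m$ in each row.

The first three cases use $(r,n)=(3,9)$. If $z(\delta)\ne0$, then $C$ is the only cubic containing the subscheme $p_1+\dots+p_9$ of $C$. This holds generically in each of the three cases.

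*Type $(0,9)$.* The quotient is birational to the configuration space of nine points in $\mathbb P^2$, which is rational.

*Type $(\mathbb Z/2,5)$.* Take $\Psi=\{e_{123},e_{145},e_{246},e_{356}\}$. Then $Q/\mathbb Z\Psi\cong\mathbb Z/2\oplus\mathbb Z^5$, with torsion generated by $e_{124}$. On the layer where $z(e_{124})\neq0$, the points $p_1,\dots,p_6$ are generically the vertices of a complete quadrilateral. Use its four lines to fix coordinates. Then $(p_7,p_8,p_9)$ gives a generically injective map $\mathcal M\dashrightarrow(\mathbb P^2)^3$, which is birational by dimension.

*Type $((\mathbb Z/2)^2,3)$.* Take
$$\Psi=\{e_1-e_2,\ e_3-e_4,\ e_5-e_6,\ e_{127},\ e_{347},\ e_{567}\}.$$
The quotient is $(\mathbb Z/2)^2\oplus\mathbb Z^3$, with torsion generated by $e_1-e_3$ and $e_1-e_5$. On the layer where $z$ is injective on torsion, $p_1,p_3,p_5,p_7$ generically form a projective frame. The tangents to $C$ at $p_1,p_3,p_5$ pass through $p_7$. So $(p_8,p_9)$ determines the subscheme $\sum p_i$, and $\mathcal M$ is birational to $(\mathbb P^2)^2$.

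*Type $(\mathbb Z/3,3)$.* The universal curve over $B'$ is $y^2+a_1xy+a_3y=x^3$. Scale $x$ and $y$ by a common factor. This identifies $W\times\mathbb G_m$ birationally with the space of curves $y^2+axy+by=cx^3$ with three marked points. Three general points determine $a,b,c$ linearly, so this space is rational.

*Type $(\mathbb Z/4,2)$.* The Edwards family $x^2+y^2=1+\kappa x^2y^2$, with origin $(0,1)$ and the point $(1,0)$ of order four, is birational to the universal curve over $X_1(4)$. In the coordinates $u=1/x$, $w=1/y$, its fibre square is
$$(u_1^2-1)(w_1^2-1)=(u_2^2-1)(w_2^2-1).$$
This is a conic over $K(u_1,u_2)$ with the rational point $(1,1)$, so it is rational.

*Types with $m=1$.* The four universal curves in the fifth row are among Beauville's rational elliptic modular surfaces [B]. ∎

We need Dynkin's classification of root sublattices $R\subseteq E_8$, together with the torsion subgroup $\bar A$ of $E_8/R$ [OS]. The next table lists all cases with $\bar A\ne0$. Brackets give the cyclic factors of $\bar A$ for the types since the last semicolon. The types $7A_1$, $8A_1$ and $D_4+4A_1$ do not arise from elliptic surfaces in the setting of [OS], but are included here.

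| rank | $R$ and $\bar A$ |
|---|---|
| 4 | $4A_1$ [2] |
| 5 | $5A_1,\ A_3{+}2A_1$ [2] |
| 6 | $A_2{+}4A_1,\ A_3{+}3A_1,\ 2A_3,\ A_5{+}A_1,\ D_4{+}2A_1$ [2]; $3A_2$ [3]; $6A_1$ [2,2] |
| 7 | $A_3{+}A_2{+}2A_1,\ A_5{+}2A_1,\ A_7,\ D_4{+}A_3,\ D_5{+}2A_1,\ D_6{+}A_1$ [2]; $3A_2{+}A_1,\ A_5{+}A_2$ [3]; $2A_3{+}A_1$ [4]; $A_3{+}4A_1,\ D_4{+}3A_1$ [2,2]; $7A_1$ [2,2,2] |
| 8 | $D_8,\ E_7{+}A_1$ [2]; $A_8,\ E_6{+}A_2$ [3]; $A_7{+}A_1,\ D_5{+}A_3$ [4]; $D_6{+}2A_1,\ 2D_4$ [2,2]; $2A_4$ [5]; $A_5{+}A_2{+}A_1$ [6]; $2A_3{+}2A_1$ [2,4]; $4A_2$ [3,3]; $D_4{+}4A_1$ [2,2,2]; $8A_1$ [2,2,2,2] |

The table also applies to sublattices of $E_7$, which is primitive in $E_8$. Recall that $A_l,D_l,E_6,E_7,E_8$ have Coxeter numbers $l+1,\ 2l-2,\ 12,\ 18,\ 30$.

**Lemma 7.2.** *Every layer of $(Q,\Phi)$ has a type listed in Lemma 7.1.*

*Proof.* Let $M=\mathbb Z\Psi$. If $\alpha\ne\beta$ in $\Psi$ have $(\alpha,\beta)>0$, then $\alpha-\beta\in\pm\Phi$, by inspection. Say $\alpha-\beta\in\Phi$, and replace $\alpha$ by $\alpha-\beta$. This preserves $M$ and lowers the total height, where $e_i$ has height $n+1-i$. So we may assume that distinct elements of $\Psi$ have nonpositive products.

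Then $\Psi$ is a disjoint union of finite and affine Dynkin diagrams. The image $R$ of $M$ in $Q/\mathbb Z\delta$ is the sum of the corresponding finite root lattices. Let $s$ be its rank, and let $h$ be the largest Coxeter number of a component.

Write $M\cap\mathbb Z\delta=N\mathbb Z\delta$ with $N\geq0$. If $N>0$, then $\Psi$ has an affine component. Its null root is a positive multiple of $N\delta$. It is also a sum of at most $h$ elements of $\Phi$, each of degree at most one. Hence
$$N\le h/3\quad(n=9),\qquad N\le h/2\quad(n=8).\tag{3}$$
Recall that $A$ is a quotient of the torsion subgroup $A_0$ of $Q/M$, and has at most two generators.

**Suppose $N\le1$.** Then $A_0$ embeds in $\bar A$, and $m\le9-s$. The claim follows by comparing the two tables.

**Suppose $N\ge2$.** Then $m=n-1-s$, and there is an exact sequence
$$0\to\mathbb Z/N\to A_0\to\bar A\to0.$$

First let $\bar A=0$. For $s=1,\dots,8$ we have $h\le2,3,4,6,8,12,18,30$. So (3) gives $m\le4$, and
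$$N\le10,\ 6,\ 4,\ 3,\ 2\qquad\text{for }m=0,\ 1,\ 2,\ 3,\ 4.$$
All these types are listed.

Now let $\bar A\ne0$. By (3), $h\ge6$ if $n=9$, and $h\ge4$ if $n=8$. The lattice table then forces $m\le2$. Together with (3) it gives the following.

- If $m=2$, then $N=|\bar A|=2$, so $|A_0|=4$.
- If $m=1$, then $|A_0|\le6$, except when $n=9$ and $R=D_4+3A_1$. There $A_0$ is noncyclic of order $8$.
- If $m=0$, then $|A_0|$ is composite and at most $12$, except when $n=9$ and $R=D_4+4A_1$. There $A_0$ has order $16$ and needs at least three generators, so $|A|\le8$.

In each case $(A,m)$ is listed. ∎

**Proposition 7.3.** *$G(3,9)$ and $G(4,8)$ are tropically unirational.*

*Proof.* Let $X(r,n)$ be the space of $n$ points of $\mathbb P^{r-1}$ in linear general position, modulo $\mathrm{PGL}_r$. After a monomial change of coordinates, $G(r,n)=X(r,n)\times T^n$. So it suffices to treat $X'=X(r,n)\times T$. This variety is rational, and in both cases it has dimension $n+2=\dim\mathcal H$.

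Nine general points in $\mathbb P^2$ lie on a smooth cubic. Eight general points in $\mathbb P^3$ lie on a smooth intersection of two quadrics. So the configuration $(p_i)$ and the discriminant $D$ define a dominant, generically finite morphism $\mathcal H^\circ\to X'$.

Take a lift of a generic tropical point of $X'$ and extend it to $K(\mathcal H)$. The coordinates of $X'$ are units on $\mathcal H^\circ$, and their values have rational rank $\dim\mathcal H$. By Lemmas 7.1 and 7.2 and Proposition 6.2, the extension is reachable. Hence so is the lift, and Proposition 5.3 applies. ∎

## 8. Proof of Theorem D

The negative cases use points of order $11$. Matroids of torsion points on cubics are studied in [BR]; we compute the two examples we need directly. Put
$$S_3=\{0,\pm1,\pm2,\pm3,\pm4,5\}\subset\mathbb Z/11,\qquad S_4=S_3\setminus\{0\}.$$
Let $\mathsf M_r$ be the matroid of rank $r$ on $S_r$ whose nonbases are the $r$-subsets with sum zero.

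It is realised by the points $P_i=iP$, where $P$ has order $11$ on an elliptic curve embedded by $|rO|$. By Bézout's theorem, these points determine the curve: every cubic through the ten points contains it, as does every quadric through the nine points. So there are infinitely many projectively inequivalent realisations.

**Lemma 8.1.** *In characteristic zero, the realisation space of $\mathsf M_r$ modulo $\mathrm{PGL}_r$ maps injectively to an irreducible curve of geometric genus one.*

*Proof for $r=3$.* Normalise $P_{\pm1}=(1,0,\pm1)$ and $P_{\pm2}=(0,1,\pm1)$. The triples $\{0,i,-i\}$, $\pm\{1,2,-3\}$ and $\pm\{1,3,-4\}$ force
$$P_0=(0,0,1),\qquad P_{\pm3}=(1,x,\mp(1+x)),\qquad P_{\pm4}=(1+y,\,x,\,\pm(1+x-y))$$
for some $x,y$. The point $P_5$ is the common point of the lines $P_{-1}P_{-4}$, $P_{-2}P_{-3}$ and $P_2P_4$. Their coefficient vectors are
$$(x,\,x-2y,\,x),\qquad(1+2x,\,-1,\,-1),\qquad(1-y,\,1+y,\,-1-y).$$
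Concurrency means
$$(1+y)x^2+(1-y^2)x-y^2=0.$$
The discriminant in $x$ is $t(t^3-4t+4)$, where $t=1+y$.

*Proof for $r=4$.* The four lines $P_iP_{-i}$ meet pairwise and no three are coplanar. So they pass through one point, which is none of the $P_{\pm i}$. Move it to $(0,0,0,1)$. Then $P_{\pm i}=(v_i,a_{\pm i})$, where $v_1,v_2,v_3$ is the standard basis of $K^3$ and $v_4=-v_1-v_2-v_3$.

Shear and rescale the last coordinate so that $a_{\pm1}=\pm1$, $a_{\pm2}=\pm b$ and $a_{\pm3}=\pm c$. The quadruples $\pm\{1,-2,-3,4\}$ give $a_{\pm4}=\pm(b+c-1)$.

The point $P_5$ lies on the four planes spanned by
$$\{1,2,3\},\quad\{-1,3,4\},\quad\{1,-2,-4\},\quad\{2,-3,-4\}.$$
They determine it, because the first two meet in a line through $P_3$ and the third misses $P_3$. The planes are the graphs of the linear forms
$$(1,b,c),\quad(-1,\,2-b-2c,\,c),\quad(1,\,-b,\,2b+c-2),\quad(2c-1,\,b,\,-c).$$
They have a common point only if the differences of these forms are dependent, that is,
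$$(1-b)(1-c)(1-b-c)=bc.$$
The discriminant in $c$ is $b(b^3-4b+4)$.

In both cases the quadratic has coprime coefficients, and its discriminant is a quartic with distinct roots. So it defines an irreducible curve of genus one. ∎

**1 ⇒ 2.** Since $\operatorname{char}k=0$, the field $K$ contains a trivially valued copy of $\overline{\mathbb Q}$. So Proposition 7.3 holds over $K$.

Deletion and contraction are dominant coordinate projections from $G(r,n)$ to $G(r,n-1)$ and to $G(r-1,n-1)$. Also $G(r,n)\cong G(n-r,n)$ by a signed permutation of coordinates. Up to this duality, condition 1 leaves $r\le2$, the pairs $(3,n)$ with $n\le9$, and $(4,8)$. The variety $G(1,n)$ is a torus, and $G(2,n)$ is treated in [DF]. The remaining cases follow from Proposition 7.3.

**2 ⇒ 1.** Suppose 1 fails. Up to duality, either $r\ge3$ and $n-r\ge7$, or $r\ge4$ and $n-r\ge5$. Starting from $\mathsf M_3$ or $\mathsf M_4$, add loops and coloops and dualise if necessary. This gives a matroid $\mathsf M$ of rank $r$ on $n$ elements, with an isomorphic stratum in the Grassmannian.

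That stratum consists of infinitely many torus orbits of equal dimension. By Lemma 8.1, each of its components of maximal dimension dominates a curve of genus one, and so is not unirational. Proposition 3.1 shows that 2 fails.

**3 ⇒ 1.** Suppose 1 fails, and take $\mathsf M$ as above. Following [DSS], consider matrices of rank at most $r$ with one column for each cocircuit of $\mathsf M$, supported exactly on that cocircuit.

The rows of such a matrix realise $\mathsf M$. Indeed, a basis and its fundamental cocircuits give a nonsingular diagonal submatrix, while the rows of a nonbasis all vanish in some nonzero column. Conversely, a realisation determines the columns up to scaling. So this locus is a torus bundle over the stratum of $\mathsf M$, and Proposition 3.1 applies again.

**2 ⇒ 3.** Let $\varphi$ be tropically surjective onto $G(r,n)$. For each $(r-1)$-set $J$, let $c_J=(\pm\varphi_{J\cup i})_i$ be the cocircuit vector of the subspace with Plücker coordinates $\varphi$. Its entries are zero for $i\in J$. Parametrise matrices by taking the $j$-th column to be $\sum_Jy_{Jj}c_J$, with new variables $y_{Jj}$.

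The new variables prevent cancellation. So the columns of the tropicalised map are arbitrary min-plus combinations of the vectors $\operatorname{Trop}c_J$.

By density of fibres, every point of the tropical determinantal variety is the value of a matrix whose columns lie in an $r$-space with nonzero Plücker coordinates. The values of those coordinates are attained by $\operatorname{Trop}\varphi$. By [YY], the tropicalisation of a linear space is the min-plus span of the values of its vectors of minimal support, which are the cocircuit vectors. Hence the parametrisation is tropically surjective. ∎
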